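\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact exponents for a system of annihilating domain walls with rigid impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of annihilating domain walls, of which a fraction $r$ is rigid, has recently been studied by simulation. For unbiased walls the density was found to saturate at a value proportional to $r^{2.2}$, and the persistence probability at a value proportional to $r^{1.3}$. We treat this problem analytically, by mapping it to a monotone system of coalescing particles. It is shown that the density saturates at a nonzero value for every $r>0$. As $r\to0$, the exact exponents are $\beta=4$ for the density and $\gamma=3$ for the persistence, and the crossover time varies as $r^{-8}$. The final relaxation is a stretched exponential with exponent $1/3$. Each exponent is fixed by matching upper and lower bounds. For the walls of the $q$ state Potts chain with $q\geq3$, the same method gives an active-absorbing transition at a nonzero value of $r$. For biased walls we obtain the behaviour near $r=1$.
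\end{abstract}

\maketitle

\section{Introduction}

The ordering of a magnet after a quench is controlled by the motion of its domain walls. In the Ising chain with zero temperature Glauber dynamics the walls are random walkers undergoing the reaction $A+A\to\emptyset$, and their density decays as $t^{-1/2}$ \cite{liggett,book}. Defects can hold some of the walls in place. One would like to know whether a few such walls are enough to arrest the ordering, and at what scale this happens.

Roy and Sen \cite{roy} addressed this question with a model in which a fraction $r$ of the walls is rigid. A rigid wall never moves, but it is annihilated together with the first mobile wall that reaches it. The mobile walls may have a bias $\epsilon$ towards their nearest neighbour, as in \cite{senray}. The simulations were described by the forms
\begin{equation}
\rho(t)\sim t^{-\alpha}f(r^\beta t^\alpha),\qquad P(t)\sim t^{-\theta}f(r^\gamma t^\theta)
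\label{forms}
\end{equation}
for the density and the persistence probability. For $\epsilon=0$, data with $r\geq0.2$ gave $\beta\simeq2.2$ and a time scale $r^{-4.4}$. The exponent $\gamma\simeq1.3$ appeared to be unrelated to $\beta$. Saturation at small $r$ could not be observed, and was inferred from the data collapse and an independent interval approximation. We are not aware of a later analytical treatment.

In earlier works, the limit of a single immobile impurity has been studied in detail \cite{kbr,monthus}. Its survival probability is the persistence probability of the pure chain, which has the exact exponent $3/8$ \cite{dhp,ftz}. Comparing $rt^{-3/8}$ with $t^{-1/2}$ suggests a crossover at $t\sim r^{-8}$. This comparison, however, ignores the effect of the impurities on the walkers and on each other. It also leaves open whether the system freezes after the crossover, or whether both species continue to decay together.

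In the present work we settle these points for $\epsilon=0$. We show that the system freezes for every $r>0$, and we determine its exponents, which differ from the fitted ones. Apart from standard facts about random walks, the only input is the persistence exponent of the pure system. The argument also applies to Potts domain walls, where we find an active-absorbing transition of the kind looked for in \cite{roy}.

\section{Model and quantities calculated}

We consider an infinite chain in continuous time, the unit of time being one Monte Carlo step. Initially each site is occupied independently with probability $1/2$, and each particle is independently rigid with probability $r$. A non-rigid (mobile) particle jumps at rate one. It moves towards its nearest neighbour with probability $1/2+\epsilon$ and away from it otherwise, ties being broken symmetrically. If it lands on a particle of either kind, both are removed. We take $\epsilon=0$ everywhere except in section \ref{biased}.

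It is convenient to include a parameter $q\geq2$. Sites are then occupied with probability $p=1-1/q$. In a collision both particles are removed with probability $1/(q-1)$, and otherwise a single mobile particle is left. These are the reaction rules of the walls of the $q$ state Potts chain. The model of \cite{roy} is the case $q=2$.

Let $n(t)$ and $m(t)$ be the densities of rigid and mobile particles, divided by $p$. The surviving fraction of all particles is $\rho=n+m$, with limit $\rho_{sat}$, and that of the rigid ones is $\rho_r=n/r$. The persistence $P(t)$ is the probability that an initially empty site has not been visited up to time $t$. The exponents $\beta$, $\beta_r$ and $\gamma$ are the limits as $r\to0$ of $\ln\rho_{sat}/\ln r$, $\ln\rho_r(\infty)/\ln r$ and $\ln P(\infty)/\ln r$.

Two published results for $r=0$ will be used. In this case $P(t)$ is the probability that neither of two independent half chains has sent out a particle, which is the usual spin persistence $P_0(t)$. Derrida, Hakim and Pasquier \cite{dhp} obtained
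\begin{eqnarray}
P_0(t)&=&t^{-\theta+o(1)},\qquad t\to\infty,\label{dhp}\\
\theta&=&-\frac18+\frac{2}{\pi^2}\left[\cos^{-1}\left(\frac{2-q}{\sqrt2\,q}\right)\right]^2,\nonumber
\end{eqnarray}
so that $\theta=3/8$ for $q=2$.

The second result is due to FitzGerald, Tribe and Zaboronski \cite{ftz}. It concerns Brownian particles with the same reaction rule, started from every point of $(x,\infty)$, i.e., from the limit of increasingly dense finite sets. The probability that none reaches the origin by time $T$ is asymptotic to a constant times $(x^2/T)^{\theta/2}$. This system is obtained from coalescing Brownian motions by keeping each particle with probability $p$. Hence, if $\mathcal N(x,T)$ is the number of distinct times up to $T$ at which the coalescing motions are absorbed at the origin,
\begin{equation}
\av{q^{-\mathcal N(x,T)}}\leq C\,(x^2/T)^{\theta/2}.
\label{ftz}
\end{equation}
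Here and below, $C$ and $c$ denote positive constants which do not depend on $r$ or on time, and which may change from line to line.

\section{Results}

{\textit{General behaviour}}: For $q=2$ and $\epsilon=0$ we show that $\rho_{sat}>0$ for every $r>0$. As $r\to0$, uniformly in $t\geq1$,
\begin{eqnarray}
\rho(t)&=&r^{o(1)}\,\big(t^{-1/2}+r^4\big),\label{main1}\\
P(t)=\rho_r(t)&=&r^{o(1)}\,\big(t^{-3/8}+r^3\big).\label{main2}
\end{eqnarray}
Moreover, for each $0<r<1$ there are finite positive times $\tau_1,\tau_2$ such that, at large $t$,
\begin{equation}
e^{-(t/\tau_1)^{1/3}}\leq\rho(t)-\rho_{sat}\leq e^{-(t/\tau_2)^{1/3}},
\label{main3}
\end{equation}
and both times are $r^{-8+o(1)}$ as $r\to0$.

In the following subsections we first describe the mapping, then bound the persistence, and from it obtain the densities.

\subsection{Mapping to a coalescing system}

From each site to each of its two neighbours, draw arrows at the times of independent Poisson processes of rate $1/2$. A mobile particle jumps whenever an arrow leaves its site. Let $\pi_x$ be the path which starts from $x$ at time zero and follows all the arrows it meets. These paths are coalescing random walks and cannot cross. Let $f_t(h)$ be the probability that two of them, started a distance $h$ apart, have not met by time $t$. The density of distinct paths is \cite{book}
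\begin{equation}
f_t(1)=\frac4\pi\int_0^1e^{-4tv^2}\sqrt{1-v^2}\,dv\leq\frac1{\sqrt{\pi t}}.
\label{crw}
\end{equation}

We now define the coalescing system. Initially every site is occupied, by a rigid particle with probability $r$ and by a mobile one otherwise. Two mobile particles merge when they meet. When a mobile particle lands on a rigid one, exactly one of them is left: the rigid one with probability $1/q$, and the mobile one with probability $p$. We also allow some sites to be absorbing. A particle which jumps on to such a site is removed and recorded as an arrival. An interval with absorbing end sites is called a box.

{\textit{Thinning}}: If each particle and each recorded arrival of the coalescing system at time $t$ is kept independently with probability $p$, the result has the distribution of the original model. For $r=0$ this is the well known relation between coalescence and annihilation \cite{arratia,ftz}.

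The statement holds at $t=0$. Up to a finite time, the bonds without arrows cut the chain into finite pieces. It is therefore enough to check that the action of a single arrow commutes with thinning, and this is clear unless the arrow causes a collision. Suppose that we thin first and then apply the original rule. Two mobile particles leave a mobile one with probability
\[
2p(1-p)+p^2\frac{q-2}{q-1}=p .
\]
A mobile and a rigid particle leave the rigid one with probability $p(1-p)=p/q$, and a mobile one with probability
\[
p(1-p)+p^2\frac{q-2}{q-1}=p^2 .
\]
Coalescing first and thinning afterwards gives the same three probabilities, which proves the statement.

In particular, $n(t)$ and $m(t)$ are the densities of the coalescing system. We work with this system from now on, except in section \ref{biased}.

{\textit{Monotonicity}}: The outcomes of the collisions can be drawn in advance. Give each rigid particle an independent capacity $G$, with
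\begin{equation}
\Pr(G\geq k)=q^{-k},\qquad k=0,1,2,\ldots
\label{cap}
\end{equation}
It destroys the first $G$ particles that land on it, losing one unit of capacity each time, and is removed by the next one. The distribution (\ref{cap}) has no memory. Given the history of the particles, the remaining capacities are therefore again independent and distributed as in (\ref{cap}).

Order the states of a site as
\begin{eqnarray*}
\text{absorbing}&<&\cdots<\text{capacity }1<\text{capacity }0\\
&<&\text{empty}<\text{mobile}.
\end{eqnarray*}
At its tail, an arrow changes ``mobile'' to ``empty'' and leaves the other states alone, which preserves the order. At its head it acts only if the tail was mobile. It then lowers a positive capacity by one, leaves an absorbing site alone, and changes every other state to ``mobile''. This map preserves the order and never moves a state down. Hence two systems with the same arrows, ordered at every site initially, stay ordered.

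Thus making a site absorbing can only remove mobile particles, reduce the arrivals at other absorbing sites, and increase the remaining capacities. Replacing rigid particles by mobile ones has the opposite effect. A monotonicity property of this kind was proved by Ahn et al.\ \cite{ahn} for the reactions $A+A\to A$, $A+B\to\emptyset$.

When two mobile particles merge we regard both as surviving. The mobile particle from $x$ then follows $\pi_x$ until it is destroyed or absorbed, and Eq.~(\ref{crw}) gives
\begin{equation}
m(t)\leq(\pi t)^{-1/2}.
\label{mupper}
\end{equation}

\subsection{Persistence $P(t)$}

Make the origin absorbing, and let $N(t)$ be the number of arrivals there up to time $t$. By thinning, the original model has no arrival with probability $\av{q^{-N(t)}}$. Until the first arrival it makes no difference whether the origin is absorbing, empty or rigid. Therefore
\begin{equation}
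P(t)=\rho_r(t)=\av{q^{-N(t)}},\qquad n(t)=rP(t).
\label{identity}
\end{equation}
In \cite{roy} the initially occupied sites are also counted as unvisited. That quantity lies between $P(t)/q$ and $P(t)$, since a particle leaving the origin can only increase $N(t)$. It thus has the same exponents.

\subsubsection{Lower bound}

Replacing all rigid particles by mobile ones can only increase $N(t)$. Hence, for all $r$ and $t$,
\begin{equation}
P(t)\geq P_0(t).
\label{plower}
\end{equation}

\subsubsection{Upper bound}

Let $Q(\ell)$ be the average of $q^{-N}$, where $N$ is the number of arrivals at $0$ up to time $\ell^2$ in the box $(0,\ell)$. We have $Q(1)=1$. By monotonicity $Q$ is nonincreasing, and
\begin{equation}
P(t)\leq Q(\ell)^2\qquad\text{for }t\geq\ell^2 .
\label{PQ}
\end{equation}
Fix $\mu$ with $0<\mu<\theta$ and $\mu\neq1/2$, and put
\[
u(\ell)=r\ell^{\kappa},\qquad\kappa=\max(1-2\mu,0).
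\]
We shall show that there are positive constants $B$ and $c_0$, depending only on $q$ and $\mu$, such that
\begin{equation}
Q(d)\leq Bd^{-\mu}\qquad\text{for all }d\leq\ell,
\label{Qbound}
\end{equation}
whenever $u(\ell)\leq c_0$. The proof is an induction on the length scale. The bound at one scale implies that few rigid particles are left there. The next scale then behaves nearly as in the pure system.

{\textit{Two estimates for a box}}: Suppose that (\ref{Qbound}) holds for some $B$ and $\ell$, with $u=u(\ell)\leq1$. Consider a box of length at most $\Lambda\ell$, where $\Lambda\geq1$. Let $R$ be the number of rigid particles left in it at time $\ell^2$. Let $E_x$ be the event that $x$ is initially rigid, or that its particle is destroyed by time $\ell^2$ at a distance at least $\ell$ from both ends. Then
\begin{eqnarray}
\Big\langle\binom Rj\Big\rangle&\leq&(Cu)^j,\qquad j\geq1,\label{boxa}\\
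\Pr(E_x)&\leq&Cu^{2/3},\label{boxb}
\end{eqnarray}
where $C$ depends only on $B$, $\Lambda$ and $\mu$. Eq.~(\ref{boxb}) also holds on the infinite chain.

To obtain (\ref{boxa}), take sites $y_1<\cdots<y_j$, which cut the box into gaps $d_0,\ldots,d_j$. Rigid particles at these sites all survive exactly when, with these sites made absorbing, no site receives more arrivals than its capacity. By (\ref{cap}), the probability that all are rigid and survive is $r^j\av{q^{-N_{tot}}}$, where $N_{tot}$ counts the arrivals at these sites.

Put $e_i=\max\{1,\min(\lfloor d_i/2\rfloor,\ell)\}$, so that $e_i\geq d_i/(3\Lambda)$. Insert absorbing sites at distances $e_{i-1}$ to the left and $e_i$ to the right of each $y_i$. The resulting boxes are independent, so the probability is at most
\[
r^j\prod_{i=1}^jQ(e_{i-1})Q(e_i)\leq(Cr)^j(d_0d_j)^{-\mu}\prod_{i=1}^{j-1}d_i^{-2\mu}.
\]
Let $S=\sum_{d\leq\Lambda\ell}d^{-2\mu}\leq C\ell^\kappa$. For fixed $d_1,\ldots,d_{j-1}$, the sum of $(d_0d_j)^{-\mu}$ over $d_0$ is at most $S$, by the Cauchy-Schwarz inequality. Each of the other $j-1$ sums is also at most $S$. This gives (\ref{boxa}).

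For (\ref{boxb}), consider the time intervals $[h^2,4h^2]$ with $h=1,2,4,\ldots$ and $h\leq\ell$. A site at a distance at least $\ell$ from the ends is rigid at time $h^2$ with probability at most $rQ(h)^2$. Let $\nu\geq1$. By Kolmogorov's inequality, $\pi_x$ travels a distance $\nu h$ by time $4h^2$ with probability at most $4/\nu^2$. The probability of destruction during this interval is therefore at most
\[
4\nu^{-2}+3\nu B^2rh^{1-2\mu}.
\]
The choice $\nu=(rh^{1-2\mu})^{-1/3}$ makes this $C(rh^{1-2\mu})^{2/3}$. The interval $[0,1]$ contributes $Cr^{2/3}$ in the same way. Summing the geometric series gives (\ref{boxb}).

{\textit{One scale of the pure system}}: Let $K$ be a large integer and $M=\lceil\ln K\rceil$. Start coalescing Brownian motions from points $x_1,\ldots,x_J$ of $[2M,MK/2]$, and stop them at $0$. Consider the conditions that
\begin{itemize}
\item[(i)] all paths stay above $M+1$ up to time $1$,
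\item[(ii)] all paths stay below $MK-1$ up to time $K^2$.
\end{itemize}
If both hold, let $X$ be the number of distinct arrival times at $0$ up to time $K^2$. Otherwise put $X=0$.

Since paths do not cross, (i) and (ii) are controlled by the paths from $2M$ and $MK/2$. They fail with probability at most $Ce^{-M^2/10}$, for any $J$. The same bound holds for the probability that a path from beyond $MK/2$ reaches $0$ by time $K^2$. By (\ref{ftz}), as the points become dense, the upper limit of $\av{q^{-X}}$ is at most
\[
C(2M/K)^\theta+Ce^{-M^2/10}.
\]
Since $\mu<\theta$, we can fix $K$ so that this is less than $K^{-\mu}/4$. We then fix a finite set of points, and a number $z\in(1,q)$ close to $q$, such that $\av{z^{-X}}<K^{-\mu}/3$.

On the lattice put $\ell_k=K^k$ and $L_k=M\ell_k$. We call $\lfloor x_i\ell_k\rfloor$ the test sites of stage $k$. Define $X_k$ in the same way as $X$, using the paths $\pi$ from these sites, with lengths in units of $\ell_k$ and times in units of $\ell_k^2$. Finitely many coalescing random walks converge to coalescing Brownian motions, jointly with their hitting times of $0$. Times which are distinct in the limit are distinct for large $k$. Hence there is a $k_0$ such that
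\begin{equation}
\av{z^{-X_k}}\leq\tfrac12K^{-\mu}\qquad\text{for }k\geq k_0 .
\label{onescale}
\end{equation}
The numbers $K,M,J,z$ and $k_0$ depend only on $q$ and $\mu$.

{\textit{Combining the scales}}: Run the system with impurities in the box $(L_k,L_{k+1})$ up to time $\ell_k^2$. Put $X_k'=X_k$ if all test sites of stage $k$ start with mobile particles which survive this run, and $X_k'=0$ otherwise. Let $\Gamma_k$ be the total capacity left in this box, plus the initial capacity of the site $L_k$. Let $\Gamma_*$ be the total initial capacity of the sites $1,\ldots,L_{k_0}-1$. Sites which are not rigid contribute zero.

In the large box $(0,L_k)$, the number $N$ of arrivals at $0$ up to time $\ell_k^2$ then satisfies
\begin{equation}
N\geq\sum_{j=k_0}^{k-1}(X_j'-\Gamma_j)-\Gamma_* .
\label{count}
\end{equation}
To see this, choose one test path for each arrival time counted in $\sum_jX'_j$. The times of stage $j$ lie in $(\ell_j^2,\ell_{j+1}^2]$, so all the chosen times are different. The chosen paths therefore never meet before reaching $0$.

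By monotonicity, a chosen path of stage $j$ carries a mobile particle of the large box at time $\ell_j^2$. This particle either arrives at $0$, or is destroyed later at a site below $L_{j+1}$. Different paths use up different units of capacity. If the site lies in $[L_i,L_{i+1})$, then $i\leq j$, so the unit was still present at time $\ell_i^2$. By monotonicity there are at most $\Gamma_i$ such units. There are at most $\Gamma_*$ units below $L_{k_0}$. This proves (\ref{count}).

Let $\Omega_j$ be the space-time rectangle $(0,L_j]\times[0,\ell_j^2]$. To find $X_j$, the paths need only be followed until (i) or (ii) fails. The pair $(X_j',\Gamma_j)$ is thus determined by the initial state of $[L_j,L_{j+1})$ and the arrows with tails in $\Omega_{j+1}\setminus\Omega_j$. These sets are disjoint for different $j$. Hence the pairs are independent of each other and of $\Gamma_*$.

Since $z<q$, the average $g=\av{z^G}=(q-1)/(q-z)$ is finite. Using $q^{-N}\leq z^{-N}$ in (\ref{count}), we get
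\begin{equation}
Q(L_k)\leq D\prod_{j=k_0}^{k-1}F_j,\qquad F_j=\av{z^{\Gamma_j-X_j'}},
\label{product}
\end{equation}
with $D=g^{L_{k_0}}$.

Now set $B=DL_{k_0+1}^\mu$, and suppose that $F_j\leq K^{-\mu}$ for $k_0\leq j<k$. For $k=k_0$ nothing is assumed. Eq.~(\ref{product}) gives $Q(L_j)\leq BL_{j+1}^{-\mu}$ for $k_0\leq j\leq k$. Since $Q\leq 1$ is nonincreasing, $Q(d)\leq Bd^{-\mu}$ for all $d<L_{k+1}$. The box estimates therefore apply to stage $k$, with $\ell=\ell_k$ and $\Lambda=MK$, and their constants do not depend on $k$ or $r$. We have
\[
F_k\leq\av{z^{-X_k}}+\Pr(X_k'\neq X_k)+\av{z^{\Gamma_k}}-1 .
\]
If $X_k'\neq X_k$, then (i) and (ii) hold, so that $E_x$ occurs for some test site. By (\ref{boxb}) this has probability at most $JCu^{2/3}$, where $u=u(\ell_k)$. For small $u$, the lack of memory of the capacities and (\ref{boxa}) give
\[
\av{z^{\Gamma_k}}=[1+r(g-1)]\av{g^R}\leq\frac{1+(g-1)u}{1-(g-1)Cu}.
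\]
Together with (\ref{onescale}), this shows that $F_k\leq K^{-\mu}$ provided $u(\ell_k)\leq c_0$, for a small enough constant $c_0$. The induction continues as long as this condition holds, which proves (\ref{Qbound}).

For $\mu<1/2$ we may use lengths up to $(c_0/r)^{1/(1-2\mu)}$. Eq.~(\ref{PQ}) then gives, for all $t\geq1$,
\begin{equation}
P(t)\leq C\big[t^{-\mu}+r^{2\mu/(1-2\mu)}\big].
\label{pupper}
\end{equation}

\subsection{Dynamics of particle decay}

We take $q=2$ in the first two parts of this subsection.

\subsubsection{$\epsilon=0$}

{\textit{Saturation value}}: In the original model every rigid particle that disappears takes a mobile one with it. Hence $n-m$ never decreases. By (\ref{mupper}) it tends to $\rho_{sat}$, and so
\begin{equation}
m(t)\leq\rho(t)-\rho_{sat}\leq2m(t).
\label{sandwich}
\end{equation}
Using (\ref{mupper}), (\ref{identity}) and (\ref{plower}), we obtain for every $t$
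\begin{equation}
\rho_{sat}\geq rP_0(t)-(\pi t)^{-1/2}.
\label{satlower}
\end{equation}
Since $3/8<1/2$, the right hand side is positive at large $t$. Thus $\rho_{sat}>0$ for every $r>0$.

Fix $0<\delta<1$. At $t=r^{-8-\delta}$ the first term of (\ref{satlower}) dominates as $r\to0$. On the other hand, $\rho_{sat}=rP(\infty)$ is bounded by (\ref{pupper}). Therefore
\[
r^{4+3\delta/8+o(1)}\leq\rho_{sat}\leq Cr^{1/(1-2\mu)} .
\]
Letting $\delta\to0$ and $\mu\to3/8$, we find
\begin{equation}
\beta=4,\qquad\gamma=\beta_r=3 .
\label{exponents}
\end{equation}
Eq.~(\ref{main2}) follows from (\ref{plower}) and (\ref{pupper}) when $t\leq r^{-8}$. For later times it follows from $P(\infty)\leq P(t)\leq P(r^{-8})$.

{\textit{Crossover}}: Put $\ell_*=\lfloor r^{-4+\delta}\rfloor$, and take $\mu$ so close to $3/8$ that $u_*=u(\ell_*)\to0$ as $r\to0$. Let $1\leq t\leq\ell_*^2$. Among the multiples $x$ of an integer $h$, select those which start with a mobile particle that survives up to time $t$, and for which $\pi_x$ has not met $\pi_{x+h}$. The selected particles occupy different sites. Hence, by (\ref{boxb}),
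\begin{equation}
m(t)\geq h^{-1}\big[f_t(h)-Cu_*^{2/3}\big].
\label{mlower}
\end{equation}
The choice $h=\lceil\sqrt t\,\rceil$ gives $m(t)\geq ct^{-1/2}$ for small $r$. Since $\delta$ is arbitrary, this bound together with (\ref{mupper}), (\ref{sandwich}) and (\ref{exponents}) proves (\ref{main1}).

The amplitude can be obtained as well. For $h=\lceil\eta\sqrt t\,\rceil$ one has $f_t(h)\to{\rm erf}(\eta/2)$ at large $t$, and ${\rm erf}(\eta/2)/\eta\to\pi^{-1/2}$ as $\eta\to0$. Also $n(t)\sqrt t\leq Cu_*$, by (\ref{PQ}) and (\ref{Qbound}). Thus $\rho(t)\sqrt{\pi t}\to1$ when $r\to0$ and $t\to\infty$ with $t\leq\ell_*^2$. The pure decay law therefore continues far beyond the time $r^{-4.4}$.

{\textit{Final relaxation, upper bound}}: The exponent $1/3$ comes from rare regions free of rigid particles, as in the problem of static traps \cite{dv,gp}. Here the traps can be used up. We deal with this by a counting argument of the type used for the parking process \cite{dls}, applied after a time $s$ at which the rigid particles dominate.

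Choose $s$ such that $rP_0(s)\geq200/\sqrt s$, and put $w=\lceil\sqrt s\ln s\rceil$. For an interval $I$, let $H_I$ be the number of mobile particles and $\Gamma_I$ the total capacity in $I$ at time $s$. We first show that $\Gamma_I\leq H_I$ is unlikely when $I$ is long.

Any $j$ given sites are all occupied by paths at time $s$ with probability at most $f_s(1)^j$. This is the known negative dependence of coalescing walks (see \cite{arratia,vdbk}), and it can be checked as follows. A site $y$ is occupied exactly when the dual coalescing walks, run backwards from $y\pm1/2$, do not meet. Let $g_i(s')$ be the $j$ gaps after a backward time $s'$. While all gaps are positive, a jump changes at most two of them, and if two, in opposite directions. Since $f$ increases with the gap, $\prod_if_{s-s'}(g_i(s'))$ is a supermartingale, which gives the bound. It follows that, for $0<\lambda\leq1$,
\begin{equation}
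\av{e^{\lambda H_I}}\leq[1+(e^\lambda-1)f_s(1)]^{|I|}\leq e^{2\lambda|I|/\sqrt s}.
\label{Hbound}
\end{equation}

Next consider the block $[0,5w)$. Let $N_x^0$ be the number of arrivals at $x$ up to time $s$, when $x$ is absorbing and all other sites start mobile. Let $Y$ count the initially rigid sites $x\in[2w,3w)$ whose initial capacity exceeds $N_x^0$. We set $Y=0$, however, if $\pi_w$ or $\pi_{4w}$ travels a distance $w$ by time $s$. This exception has probability at most $4e^{-w^2/4s}\leq10/\sqrt s$.

Since paths do not cross, $Y$ depends only on the arrows and the initial state within the block. By monotonicity, each counted site still has positive capacity at time $s$. By (\ref{cap}),
\[
\av Y\geq w\big[\tfrac12rP_0(s)-10/\sqrt s\big]\geq90w/\sqrt s .
\]
Take $\lambda=\av Y/\av{Y^2}\leq1$. The inequality $e^{-v}\leq1-v+v^2/2$ gives $\av{e^{-\lambda Y}}\leq e^{-\lambda\av Y/2}$. An interval with $|I|\geq10w$ contains at least $|I|/(10w)$ disjoint blocks, so that
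\[
\av{e^{-\lambda\Gamma_I}}\leq e^{-4\lambda|I|/\sqrt s}.
\]
We combine this with (\ref{Hbound}) by the Cauchy-Schwarz inequality. With $\xi=10w/\lambda$ and $|I|\geq\xi$,
\begin{equation}
\Pr(\Gamma_I\leq H_I)\leq\av{e^{\lambda(H_I-\Gamma_I)/2}}\leq e^{-|I|/\xi}.
\label{rare}
\end{equation}

By translation invariance, $m(t)$ is at most the probability that the origin starts with a mobile particle which survives up to time $t$. Suppose this happens, with $t\geq s$, and let $\ell\geq\xi$. The path $\pi_0$ stays in $(-\ell,\ell)$ with probability at most $Ce^{-ct/\ell^2}$. If it leaves, the maximal interval $I\ni0$ without rigid particles at time $t$ has $|I|\geq\ell$. This interval is bounded by two surviving rigid particles, so no particle has ever entered it. Its capacity at time $s$ has therefore been used up by its own mobile particles, which requires $\Gamma_I\leq H_I$. Hence
\[
m(t)\leq Ce^{-ct/\ell^2}+\sum_{k\geq\ell}ke^{-k/\xi}.
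\]
Taking $\ell=\lceil(\xi t)^{1/3}\rceil$, we obtain for $t\geq\xi^2$
\begin{equation}
m(t)\leq C\xi^2\exp[-c(t/\xi^2)^{1/3}].
\label{relaxup}
\end{equation}

This holds for every $r>0$. For small $r$ we can take $s=r^{-8-\delta}$. Cover $[2w,3w)$ by $\lceil w/\ell_*\rceil$ boxes of length $\ell_*$. By monotonicity, $Y$ is at most the sum of $R+1$ over these boxes, so (\ref{boxa}) gives $\av{Y^2}\leq C(w/\ell_*)^2$. Since $\av Y\geq1$, we have $\xi\leq Cw^3/\ell_*^2\leq r^{-4-4\delta}$ for small $r$.

{\textit{Final relaxation, lower bound}}: The interval $[-\ell,\ell]$ is initially free of rigid particles with probability $(1-r)^{2\ell+1}$. A walk started within $\ell/2$ of the origin stays in $(-\ell,\ell)$ for a time $t$ with probability at least $ce^{-Ct/\ell^2}$. Thus
\begin{equation}
(2\ell+1)\,m(t)\geq c(1-r)^{2\ell+1}e^{-Ct/\ell^2}.
\label{hole}
\end{equation}
The choice $\ell=\lceil t^{1/3}\rceil$ gives the lower bound in (\ref{main3}) at fixed $r$.

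For small $r$ it is much more likely that the interval is cleared by the dynamics. Let $\ell\geq8\ell_*$. Cover $[-\ell,\ell]$ by at most $\ell/\ell_*$ adjacent boxes of length $10\ell_*$, one of them centred at the origin. Require that the left end of each box is not initially rigid, and that $R=0$ in the box at time $\ell_*^2$. In the central box, require also that the particle from the origin is mobile, survives, and stays within a distance $4\ell_*$ up to that time.

These requirements are independent for different boxes. By (\ref{boxa}), (\ref{boxb}) and Kolmogorov's inequality, each box meets them with probability at least $1/2$ when $r$ is small. If all do, monotonicity shows that at time $\ell_*^2$ the full system has no rigid particle in $[-\ell,\ell]$, and has a mobile one within $\ell/2$ of the origin. We may therefore replace $(1-r)^{2\ell+1}$ in (\ref{hole}) by $2^{-\ell/\ell_*}$. With $\ell=8\lceil(\ell_*t)^{1/3}\rceil$ and $t\geq\ell_*^2$, this gives
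\begin{equation}
m(t)\geq c\,\ell_*^{-1}\exp[-C(t/\ell_*^2)^{1/3}].
\label{relaxlow}
\end{equation}
Since $\delta$ is arbitrary, Eqs.~(\ref{sandwich}), (\ref{relaxup}) and (\ref{relaxlow}) prove (\ref{main3}), with $\tau_1$ and $\tau_2$ both equal to $r^{-8+o(1)}$.

\subsubsection{$\epsilon>0$}\label{biased}

The mapping is not available with a bias, since the direction of a jump then depends on the other particles. For large $r$, however, one can argue directly in the original model, for any $0\leq\epsilon\leq1/2$.

Let $A(t)$ be the number of annihilations of two mobile particles up to time $t$, per initial particle. Then $n-m=2r-1+2A$. For $r>1/2$, a positive density of rigid particles therefore survives for ever, and cuts the chain into finite intervals. In such an interval the probability of a collision within unit time is bounded below as long as a mobile particle is present. All mobile particles thus disappear, and $\rho_{sat}=2r-1+2A(\infty)$.

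Two particles can meet only after those between them have annihilated each other. There must then be an even number $2j$ of these, at least $j$ of them mobile. Hence
\[
A(\infty)\leq(1-r)^2\sum_{j\geq0}\binom{2j}{j}(1-r)^j ,
\]
and for $r>3/4$,
\begin{equation}
0\leq\rho_{sat}-(2r-1)\leq\frac{2(1-r)^2}{\sqrt{4r-3}}.
\label{larger}
\end{equation}
The slope of $\ln\rho_{sat}$ against $\ln r$ at $r=1$ is therefore exactly $2$, whatever the bias. This suggests why the same value $2.2$ was found in \cite{roy} for $r>0.2$, both with and without bias. For $\epsilon=0$ it is an effective exponent, lying between the slope $2$ at $r=1$ and the limiting value $4$.

\subsubsection{Potts domain walls}

We return to $\epsilon=0$ and the coalescing system, with any $q\geq2$. Collisions between the two species remove rigid and mobile particles at rates in the ratio $(q-1):1$. Hence $n-(q-1)m$ never decreases, and (\ref{satlower}) holds with a factor $q-1$ in its last term. The outcome depends on whether $\theta$ is less than $1/2$. By (\ref{dhp}) this is so for
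\[
q<q_c=\frac{2}{1+\sqrt2\cos(\sqrt5\,\pi/4)}\simeq2.705 .
\]
This value is already known to mark a change in the spatial distribution of persistent sites in the pure chain \cite{bray}.

For $2\leq q<q_c$, the argument leading to (\ref{exponents}) shows that $\rho_{sat}>0$ for every $r>0$, with
\begin{equation}
\beta=\frac1{1-2\theta},\qquad\gamma=\beta_r=\frac{2\theta}{1-2\theta}.
\label{general}
\end{equation}

For $q>q_c$ we may choose $1/2<\mu<\theta$. Then $u(\ell)=r$, so for $r\leq c_0$ Eq.~(\ref{Qbound}) holds at all scales. It follows that $P(t)\leq Ct^{-\mu}$ and $\rho_{sat}=0$. By (\ref{boxb}), a given mobile particle survives for ever with probability at least $1-Cr^{2/3}$. For small $r$, the argument of (\ref{mlower}) then gives $m(t)\geq ct^{-1/2}$ at all $t\geq1$, so the chain keeps coarsening.

On the other hand, $\rho_{sat}\geq r-(q-1)(1-r)$, which is positive for $r>1-1/q$. By monotonicity, $\rho_{sat}=rP(\infty)$ is nondecreasing in $r$. There is thus a threshold
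\begin{equation}
0<r_c\leq1-1/q,
\end{equation}
such that $\rho_{sat}=0$ for $r<r_c$ and $\rho_{sat}>0$ for $r>r_c$.

This also answers a question raised in \cite{ahn}: in one dimension, can coalescing walkers survive a small positive density of immobile particles, each of which annihilates with one walker? Such particles have capacity one. At density $r/3$, that system dominates our coalescing system with $q=3$. For small $r$ a walker therefore survives for ever with positive probability.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Fitted in \cite{roy} & Exact \\
\hline
$\beta$ & 2.2 & 4 \\
\hline
$\beta_r$ & 1.2 & 3 \\
\hline
$\gamma$ & 1.3 & 3 \\
\hline
$-\ln\tau/\ln r$ & 4.4--4.5 & 8 \\
\hline
stretching exponent & fit parameter & $1/3$ \\
\hline
\end{tabular}
\caption{Exponents for $\epsilon=0$ and $q=2$. The first four exact values refer to $r\to0$. The last holds for all $0<r<1$.}
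\label{table}
\end{table}

\section{Summary and conclusions}

We have shown that unbiased annihilating walls with rigid impurities are a thinned version of a monotone coalescing system. Two facts follow from this. The impurities can only increase the persistence probability, and they leave its exponent unchanged up to times $r^{-8+o(1)}$. As a result the Ising chain freezes for every $r>0$, with a final density of walls $r^{4+o(1)}$. The exponents are collected in Table \ref{table}.

The exponents $\beta$ and $\gamma$ of Eq.~(\ref{forms}) are not independent. They satisfy $\gamma=\beta-1$, and both are fixed by the persistence exponent of the pure chain through Eq.~(\ref{general}). The absence of a transition in the Ising case is due to the inequality $3/8<1/2$. Already for three states one has $\theta\simeq0.538$, and a finite fraction of rigid walls is needed to stop the coarsening.

Our bounds determine the exponents, but not the amplitude of $\rho_{sat}$ or the full scaling functions, and they do not exclude logarithmic corrections. The marginal case $q=q_c$ is not covered. For $\epsilon>0$ we have established saturation only for $r>1/2$, and the small $r$ exponent, estimated as $3.3$ in \cite{roy}, remains to be derived.

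\end{document}
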